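\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,enumitem}

\newtheorem{formula}{}[section]
\newtheorem{definition}[formula]{Definition}
\newtheorem{corollary}[formula]{Corollary}
\newtheorem{remark}[formula]{Remark}
\newtheorem{lemma}[formula]{Lemma}
\newtheorem{theorem}[formula]{Theorem}
\newtheorem{problem}[formula]{Problem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\srk}{\operatorname{srk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\PG}{\operatorname{PG}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\bfn}{\mathbf{n}}
\newcommand{\bfm}{\mathbf{m}}

\begin{document}

\title{Perfect codes in the sum-rank metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct perfect single-error-correcting codes in the sum-rank metric for every block size over every finite field, answering a question of Mart\'inez-Pe\~nas. For square blocks of equal size, they exist exactly when the sphere-packing condition holds. In contrast, for each $e\geq2$ there is no perfect $e$-error-correcting code with sufficiently large equal blocks, whatever the field and the number of blocks. It also follows that Delsarte's linear programming bound is asymptotically tight at minimum distance three.
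\end{abstract}

\maketitle

\section{Introduction}

The sum-rank metric measures the distance between two tuples of matrices over $\F_q$ by adding up the ranks of their differences, block by block. It contains the Hamming metric and the rank metric as special cases, and it is the natural metric for multi-shot network coding.

Several upper bounds on the size of a sum-rank metric code are known. The Singleton and Sphere-Packing bounds were established in~\cite{BGR}. They were followed by eigenvalue bounds~\cite{AKR}, by the Delsarte linear programming (LP) bound of Abiad, Gavrilyuk, Khramova and Ponomarenko~\cite{AGKP}, and by a semidefinite bound~\cite{AKPZ}. Much less is known about when these bounds are attained. For equal blocks, linearized Reed--Solomon codes meet the Singleton bound if there are fewer than $q$ blocks~\cite{MP18}. For a fixed distance $d\geq3$ and many blocks the Sphere-Packing bound is the stronger of the two, and the codes that meet it are called perfect.

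In the two classical cases the parameters of perfect codes are known. In the Hamming metric over a finite field, the nontrivial ones are those of the Hamming, Golay and binary repetition codes~\cite{Tie,ZL}. In the rank metric there are none~\cite{Loi}. Mart\'inez-Pe\~nas~\cite{MP20} asked whether the sum-rank metric has perfect codes other than those coming from the Hamming metric. Subsequent work has concentrated on non-existence. Del Prete, Roccolano and Zullo~\cite{PRZ}, who consider blocks with at least two rows and two columns, report that no example is known and exclude several ranges of parameters by volume estimates and congruences. Further parameters are excluded in~\cite{AKPZ}, and quasi-perfect codes are constructed in~\cite{LC}.

In this paper we answer the question in the affirmative: linear perfect single-error-correcting codes exist for every $q$ and every block size $n\times m$ (Theorem~\ref{thm:exist}). If $n$ divides $m$, or if $n$ and $m$ are coprime, we determine all their parameters. For example, such a code with $t$ blocks of size $n\times n$ exists if and only if $1+t(q^n-1)^2/(q-1)$ is a power of $q$. For the other block sizes we determine all but finitely many possible values of $t$. We then show that the situation is the opposite for each radius $e\geq2$ and blocks of equal size. Over a fixed field there are only finitely many nontrivial perfect codes of radius $e$ (Theorem~\ref{thm:finite}), and once $\min\{n,m\}$ exceeds a constant depending only on $e$, there are none over any field (Theorem~\ref{thm:large}). We do not exclude sporadic examples with $e\geq2$. Finally, we show that the LP bound of~\cite{AGKP} is asymptotically exact at distance three, for arbitrary blocks of bounded size (Theorem~\ref{thm:asym}).

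Our construction starts from a known partition: a projective line with two points removed splits into scattered linear sets. This is the geometry behind doubly extended linearized Reed--Solomon codes~\cite{NSZ,MP23}, where the two points become blocks with a single row. The new step is a decomposition of projective space that moves all leftover points onto one linear set (Lemma~\ref{l:lines}). The coprime case needs only the classical partition into orbits of a subgroup of a Singer cycle. The non-existence proofs also have classical antecedents in the Hamming metric, namely Diophantine approximation~\cite{SS} and the comparison of Lloyd polynomials with Hermite polynomials~\cite{Ban}. The difficulty here is that the association scheme is not $P$-polynomial, so Lloyd's condition defines a hypersurface rather than a set of $e$ points. We recover $e$ points from it by a $p$-adic argument.

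The paper is organized as follows. Section~\ref{sec:prelim} collects definitions and known results. Section~\ref{sec:one} constructs the perfect codes of radius one, and Section~\ref{sec:more} treats larger radii. Section~\ref{sec:perf} draws the consequences for the LP bound, and Section~\ref{sec:final} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notation}
Throughout, $q$ is a power of a prime $p$. We write
\[
[j]_q=\frac{q^j-1}{q-1},\qquad (z;q)_j=\prod_{i=0}^{j-1}(1-q^iz),
\]
and $[z^j]f$ for the coefficient of $z^j$ in a power series $f$. The projective space of $K^k$ is denoted by $\PG(k-1,K)$. The \textbf{cone} over a set of its points is the set of all nonzero vectors representing them.

\subsection{Sum-rank metric codes and perfect codes}
Let $\bfn=(n_1,\dots,n_t)$ and $\bfm=(m_1,\dots,m_t)$ with $1\leq n_i\leq m_i$, and put $\Omega=\prod_{i=1}^t\F_q^{n_i\times m_i}$. The \textbf{weight} of $X\in\Omega$ is $\srk(X)=\sum_i\rk(X_i)$, and the \textbf{sum-rank distance} between $X$ and $Y$ is $\srk(X-Y)$. The largest size of a subset of $\Omega$ with pairwise distances at least $d$ is denoted by $A_q(\bfn,\bfm,d)$, and the size of a ball of radius $e$ by $V_e$.

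\begin{definition}
Let $e\geq1$. A set $\mC\subseteq\Omega$ is a \emph{\textbf{perfect $e$-code}} if the balls of radius $e$ around its elements partition $\Omega$. It is \emph{\textbf{nontrivial}} if $|\mC|\geq2$.
\end{definition}

A word of weight $j$ is a sum of $j$ words of weight one. Hence distinct words of a perfect $e$-code are at distance at least $2e+1$.

Except in Section~\ref{sec:perf}, all $t$ blocks have the same size $n\times m$, with $n\leq m$. The number of $n\times m$ matrices of rank $i$ is
\begin{equation}\label{eq:vi}
v_i=\genfrac{[}{]}{0pt}{}{n}{i}_q\prod_{j=0}^{i-1}(q^m-q^j)
=\frac{1}{|\GL_i(q)|}\prod_{j=0}^{i-1}(q^n-q^j)(q^m-q^j).
\end{equation}
We put $v=v_1=(q^n-1)(q^m-1)/(q-1)$ and $T=tv$, so that $V_1=1+T$. Note that $q^{m+n-2}\leq v<q^{m+n}$ and $v_i\leq v^i$. Therefore
\begin{equation}\label{eq:vol}
\binom te v^e\leq V_e\leq\binom{t+e}{e}v^e\leq\frac{(T+ev)^e}{e!}.
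\end{equation}

\subsection{Known bounds}
A code $\mC$ with $|\mC|\geq2$ and minimum distance at least $2e+1$ satisfies the \textbf{Sphere-Packing bound} $|\mC|\leq|\Omega|/V_e$ and, for equal blocks, the \textbf{Singleton bound} $|\mC|\leq|\Omega|/q^{2em}$; see~\cite{BGR}. We will also use the following two theorems.

\begin{theorem}[Kabatyanskii and Panchenko~\cite{KP}]\label{thm:KP}
Let $Q$ be a fixed prime power. As $N\to\infty$, the largest $Q$-ary code of length $N$ and minimum Hamming distance $3$ has $(1-o(1))\,Q^N/(N(Q-1))$ words.
\end{theorem}

\begin{theorem}[Ridout~\cite{Rid}]\label{thm:ridout}
Let $\alpha$ be a real algebraic number, $q$ a prime power and $\varepsilon>0$. Only finitely many pairs of integers $\kappa\geq0$ and $N$ satisfy $0<|\alpha q^\kappa-N|<q^{-\varepsilon\kappa}$.
\end{theorem}

\subsection{Delsarte's LP bound and Lloyd's condition}
The LP bound of~\cite{AGKP} is Delsarte's bound~\cite{Del73} for the direct product of the bilinear forms schemes of the blocks. It is at most the Sphere-Packing bound, as follows from Delsarte's code--anticode argument~\cite{Del73}. So every perfect code attains it. We describe the conditions for equality in terms of characters.

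Fix a nontrivial additive character $\psi$ of $\F_q$. For an $n\times m$ matrix $Y$ of rank $j$, the sums $P_i(j)=\sum_{\rk X=i}\psi(\tr(XY^\top))$ are the eigenvalues of the bilinear forms scheme. Delsarte's formula for them~\cite{Del78}, combined with the $q$-binomial theorem, reads
\begin{equation}\label{eq:gen}
G_j(z):=\sum_{i=0}^nP_i(j)z^i=\sum_{h=0}^{n-j}\genfrac{[}{]}{0pt}{}{n-j}{h}_q q^{mh}z^h\,(z;q)_{n-h}.
\end{equation}
In particular $P_1(j)=q^m[n-j]_q-[n]_q$. The intersection numbers of the bilinear forms graph~\cite[Section~9.5]{BCN} give
\begin{equation}\label{eq:square}
P_1^2=v+aP_1+q(q+1)P_2,\qquad\text{where } a=q^m+q^n-q-2.
\end{equation}

For $X,Y\in\Omega$ put $\chi_X(Y)=\psi(\sum_i\tr(X_iY_i^\top))$. A function on $\Omega$ has \textbf{degree} at most $s$ if it is a linear combination of the $\chi_X$ with $\srk(X)\leq s$. The degree of a product is at most the sum of the degrees. The functions
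\begin{align*}
x(Y)&=\sum_{\srk(X)=1}\chi_X(Y)=\sum_{i=1}^tP_1(\rk Y_i),\\
L(Y)&=\sum_{\srk(X)\leq e}\chi_X(Y)=[z^e]\,\frac1{1-z}\prod_{i=1}^tG_{\rk Y_i}(z)
\end{align*}
have degree at most $1$ and $e$, and $x(0)=T$, $L(0)=V_e$. We write $\E$ for the average over $\Omega$. The next lemma is the standard form of Lloyd's theorem in a translation scheme.

\begin{lemma}\label{l:lloyd}
If $\Omega$ contains a perfect $e$-code, then there is a function $\nu\geq0$ on $\Omega$ such that:
\begin{enumerate}[label=(\roman*)]
\item $\sum_Y\nu(Y)f(Y)=\E f$ for every $f$ of degree at most $2e$;
\item $\nu(0)=1/V_e$, and $\nu(Y)L(Y)=0$ for all $Y\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mC$ be the code, $\widehat\mC(Y)=\sum_{X\in\mC}\chi_X(Y)$ and $\nu=|\widehat\mC|^2/(|\mC||\Omega|)$. By orthogonality, $|\mC|\sum_Y\nu(Y)\chi_X(Y)$ counts the ordered pairs of codewords with difference $X$. This number is $|\mC|$ for $X=0$ and is zero for $0<\srk(X)\leq2e$, which gives (i). Since the balls partition $\Omega$, we have $|\mC|V_e=|\Omega|$ and $\widehat\mC(Y)L(Y)=\sum_{X\in\Omega}\chi_X(Y)$, which gives (ii).
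\end{proof}

\section{Perfect single-error-correcting codes}\label{sec:one}

From now on $g=\gcd(n,m)$ and $\ell=nm/g$.

\subsection{The sphere-packing condition}
We first work out what the divisibility of $|\Omega|$ by $V_e$ implies. Part (ii) below is for use in Section~\ref{sec:more}.

\begin{lemma}\label{l:arith}
Suppose that $V_e$ divides $|\Omega|$, where $e\geq1$. Then $V_e=q^r$ with $r=k\ell$ for a positive integer $k$. Moreover:
\begin{enumerate}[label=(\roman*)]
\item if $e=1$, then $[g]_q$ divides $k$;
\item for every $e$, we have $r\geq nm/(e^2+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number $V_e$ is a power of $p$, and $V_e-1$ is a sum of multiples of $v_1,\dots,v_e$. By Eq.~\eqref{eq:vi}, which is symmetric in $n$ and $m$, each of these is divisible by $q^m-1$ and by $q^n-1$. Since $p^i-1$ divides $p^j-1$ only if $i$ divides $j$, we get $V_e=q^{k\ell}$.

Put $M=(q^n-1)(q^m-1)/(q^g-1)$, $n'=n/g$ and $m'=m/g$. As $n'$ and $m'$ are coprime,
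\[
\frac{(y^{kn'm'}-1)(y-1)}{(y^{n'}-1)(y^{m'}-1)}
\]
is a polynomial in $\Z[y]$. Its value is $k$ at $y=1$ and $(V_e-1)/M$ at $y=q^g$. Hence
\begin{equation}\label{eq:k}
(V_e-1)/M\equiv k\pmod{q^g-1}.
\end{equation}
For $e=1$ the left-hand side is $t[g]_q$, and (i) follows.

By Eq.~\eqref{eq:vi}, the number $|\GL_e(q)|(V_e-1)$ is divisible by $M(q^g-1)$. So $q^g-1$ divides $|\GL_e(q)|\,k$ by Eq.~\eqref{eq:k}. It follows that $k\geq\max\{1,q^{g-1-e^2}\}\geq g/(e^2+1)$, which is (ii).
\end{proof}

\subsection{Partitions into punctured lines}
A \textbf{punctured line} is a projective line from which two distinct points have been removed.

\begin{lemma}\label{l:lines}
Let $K$ be a field, $k\geq2$, and let $a_1,\dots,a_k$ be distinct collinear points of $\PG(k-1,K)$. Then the complement of $\{a_1,\dots,a_k\}$ is a disjoint union of punctured lines.
\end{lemma}

\begin{proof}
We use induction on $k$. For $k=2$ the complement is itself a punctured line.

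Let $k\geq3$. Choose a point $o$ outside the line through the $a_i$, and a hyperplane $\Sigma$ containing neither $o$ nor $a_1$. Let $b_i$ be the point in which the line $oa_i$ meets $\Sigma$. The points $b_1,\dots,b_k$ are distinct and collinear, and $b_1\neq a_1$. Take the following punctured lines:
\begin{enumerate}[label=(\alph*)]
\item those of a partition of $\Sigma\setminus\{b_2,\dots,b_k\}$, which exists by induction;
\item $ob\setminus\{o,b\}$, for each $b\in\Sigma\setminus\{b_1,\dots,b_k\}$;
\item $oa_i\setminus\{o,a_i\}$, for $i=2,\dots,k$;
\item $oa_1\setminus\{a_1,b_1\}$.
\end{enumerate}
The point $o$ is covered by (d) only. Every other point lies on exactly one line $ob$ with $b\in\Sigma$. If $b$ is not among the $b_i$, then (a) covers $b$ and (b) covers the rest of $ob\setminus\{o\}$. If $b=b_i$ with $i\geq2$, then (a) misses this line and (c) covers all of it except $o$ and $a_i$. If $b=b_1$, then (a) covers $b_1$ and (d) covers the rest except $a_1$. So every point other than $a_1,\dots,a_k$ is covered exactly once.
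\end{proof}

\subsection{The construction}
Let $R$ be the set of $n\times m$ matrices of rank one.

\begin{definition}
A \emph{\textbf{tile}} in an $\F_q$-vector space $W$ is a set $\varphi(R)$, where $\varphi\colon\F_q^{n\times m}\to W$ is a linear map that is injective on $R\cup\{0\}$. A subset of $W$ is \emph{\textbf{tileable}} if it is a disjoint union of tiles.
\end{definition}

Suppose that $W\setminus\{0\}$ is the disjoint union of the tiles $\varphi_1(R),\dots,\varphi_t(R)$. Then
\begin{equation}\label{eq:syn}
\Omega\to W,\qquad X\mapsto\varphi_1(X_1)+\dots+\varphi_t(X_t),
\end{equation}
maps the ball of radius one around $0$ bijectively onto $W$. Its kernel is therefore a linear perfect $1$-code, and $t=(|W|-1)/v$.

Let $K=\F_{q^\ell}$. We identify $\F_q^{n\times m}$ with $\F_{q^n}\otimes_{\F_q}\F_{q^m}$, both factors being subfields of $K$. Then $R$ consists of the tensors $u\otimes w$ with $u,w\neq0$. It is a group under multiplication, namely the quotient of $\F_{q^n}^*\times\F_{q^m}^*$ by $\{(\lambda,\lambda^{-1})\colon\lambda\in\F_q^*\}$.

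\begin{lemma}\label{l:tile}
In $\PG(k-1,K)$, the cone over any punctured line is tileable. Furthermore, every line contains a set of $[n]_q$ points, and a set of $[m]_q$ points, whose cones are tileable.
\end{lemma}

\begin{proof}
Let the removed points be represented by $y_0$ and $y_1$. The cone over the punctured line is $\{\alpha y_0+\beta y_1\colon\alpha,\beta\in K^*\}$, which we identify with the group $K^*\times K^*$. The $\F_q$-linear map
\[
\varphi(u\otimes w)=(uw,\,u^qw)
\]
restricts to a group homomorphism $R\to K^*\times K^*$. If $uw=u^qw=1$, then $u\in\F_q$ and $w=u^{-1}$, so this homomorphism is injective. Multiplication by $(\alpha,\beta)$ is an invertible $\F_q$-linear map. Hence every coset of $\varphi(R)$ is a tile, and every subgroup containing $\varphi(R)$ is tileable.

This applies to $K^*\times K^*$ itself. It also applies to the subgroup defined by $\beta/\alpha\in\Lambda$, where $\Lambda=\{u^{q-1}\colon u\in\F_{q^n}^*\}$. That subgroup is the cone over $|\Lambda|=[n]_q$ points. The map $u\otimes w\mapsto(uw,uw^q)$ gives a set of $[m]_q$ points in the same way.
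\end{proof}

\begin{theorem}\label{thm:exist}
If there is a perfect $1$-code with $t$ blocks of size $n\times m$ over $\F_q$, then
\begin{equation}\label{eq:t}
t=\frac{(q-1)(q^{k\ell}-1)}{(q^n-1)(q^m-1)}\quad\text{for a positive multiple $k$ of $[g]_q$.}
\end{equation}
Conversely, if $t$ is given by Eq.~\eqref{eq:t}, then a linear perfect $1$-code with these parameters exists in each of the following cases:
\begin{enumerate}[label=(\roman*)]
\item $g=1$;
\item $n$ divides $m$;
\item $k\geq[n]_q[m]_q$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first assertion is Lemma~\ref{l:arith}(i). For the converse, let $S$ be the set of positive integers $k$ for which $K^k\setminus\{0\}$ is tileable. By Eq.~\eqref{eq:syn}, it suffices to show that $k\in S$ in each case.

The set $S$ is closed under addition. Indeed, a projective point of $K^{k_1}\oplus K^{k_2}$ outside the two summands lies on exactly one line joining a point of the first summand to a point of the second. These lines, punctured at the two joined points, have tileable cones by Lemma~\ref{l:tile}.

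If $g=1$, then $\F_{q^n}\cap\F_{q^m}=\F_q$, so $u\otimes w\mapsto uw$ embeds $R$ in $K^*$. The cosets of the image are tiles. Thus $1\in S$, which proves (i).

Now let $g>1$, so that $n\geq2$, and let $k=[n]_q$ or $k=[m]_q$. By Lemma~\ref{l:tile}, there are $k$ collinear points in $\PG(k-1,K)$ with a tileable cone. By Lemma~\ref{l:lines}, the remaining points split into punctured lines, whose cones are tileable as well. Hence $S$ contains $[n]_q$ and $[m]_q$. If $n$ divides $m$, then $[g]_q=[n]_q$, and (ii) follows. Finally, $\gcd([n]_q,[m]_q)=[g]_q$, so every multiple of $[g]_q$ that is at least $[n]_q[m]_q$ is a sum of copies of $[n]_q$ and $[m]_q$. This proves (iii).
\end{proof}

Together with Lemma~\ref{l:arith}, this settles the square case.

\begin{corollary}
A perfect $1$-code with $t$ blocks of size $n\times n$ over $\F_q$ exists if and only if $1+t(q^n-1)^2/(q-1)$ is a power of $q$.
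\end{corollary}

\begin{remark}
In cases (i) and (ii) of Theorem~\ref{thm:exist}, only maps that are $\F_{q^m}$-linear in $w$ are needed, so the codes can be taken to be $\F_{q^m}$-linear. For $q=n=m=2$ the proof splits $\PG(2,\F_4)$ into seven collinear triples, and gives a perfect code with seven blocks and $2^{22}$ words. Table~\ref{tab:small} in the Appendix lists more examples.
\end{remark}

\section{Perfect codes of larger radius}\label{sec:more}

\subsection{Codes over a fixed field}

\begin{theorem}\label{thm:finite}
Fix $q$ and $e\geq2$. There are only finitely many triples $(n,m,t)$ for which a nontrivial perfect $e$-code with $t$ blocks of size $n\times m$ over $\F_q$ exists.
\end{theorem}

\begin{proof}
Implied constants depend on $q$ and $e$. For each such triple write $V_e=q^r$. By Lemma~\ref{l:arith}, $m$ divides $r$. Since $tv<q^r$, only finitely many triples share a value of $r$.

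We first show that all but finitely many triples satisfy
\begin{equation}\label{eq:rbig}
r\geq(2e+\tfrac12)(m+n).
\end{equation}
For $n\geq(4e+1)(e^2+1)$ this follows from Lemma~\ref{l:arith}(ii). For bounded $n$ and $m$ it holds once $t$ is large. There remains the case where $n$ is bounded and $m$ is large, so that $v=O(q^m)$. The Singleton bound gives $r\geq2em$. Suppose that $r=2em$. Deleting $2e-2$ rows leaves a code of the same size and distance at least $3$, with at least $t-2e+2$ blocks intact. The Sphere-Packing bound for this code gives $(t-2e+2)v\leq q^{2m}$. By Eq.~\eqref{eq:vol},
\[
q^{2em}=V_e\leq\frac{(q^{2m}+3ev)^e}{e!},
\]
which is false for large $m$. Hence $r\geq(2e+1)m$, and Eq.~\eqref{eq:rbig} follows.

Put $\rho=q^{r/e}$ and $\varepsilon=1/(4e+1)$. Then Eq.~\eqref{eq:rbig} gives $v^2\leq\rho^{1-\varepsilon}$. Counting the words of a ball by their number of nonzero blocks, we find
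\[
V_e=\binom te v^e+\binom t{e-1}\left(v^{e-1}+(e-1)v^{e-2}v_2\right)+O(t^{e-2}v^e).
\]
Let $b=1+(e-1)(v_2/v-v/2)$. Since $b=O(v)$ and $T\geq v$, this becomes
\begin{equation}\label{eq:power}
e!\,\rho^e=T^e+ebT^{e-1}+O(v^2T^{e-2})=(T+b)^e+O(v^2T^{e-2}).
\end{equation}
For large $r$, Eq.~\eqref{eq:vol} and the bound on $v$ give $T\geq\rho/2$ and $T+b\geq T/2$. Taking $e$-th roots in Eq.~\eqref{eq:power} therefore yields
\begin{equation}\label{eq:approx}
\left|(e!)^{1/e}\rho-(T+b)\right|=O(v^2/T)=O(\rho^{-\varepsilon}).
\end{equation}

The left-hand side is not zero. For $e\geq3$, one of the primes $2$ and $3$ differs from $p$, and its exponent in $e!\,q^r$ lies strictly between $0$ and $e$. So $(e!)^{1/e}\rho$ is irrational. For $e=2$ we have exactly $2V_2=(T+b)^2+2-b^2$, and $b^2\neq2$ because $b$ is rational.

By Eq.~\eqref{eq:vi}, $v_2/v=(q^{m-1}-1)(q^n-q)/(q^2-1)$. Thus $N=2(q^2-1)(T+b)$ is an integer. Write $r=e\kappa+r_0$ with $0\leq r_0<e$, and put $\alpha=2(q^2-1)(e!\,q^{r_0})^{1/e}$. For large $r$, Eq.~\eqref{eq:approx} gives $0<|\alpha q^\kappa-N|<q^{-\varepsilon\kappa/2}$. As $\alpha$ takes only $e$ values, Theorem~\ref{thm:ridout} shows that $r$ is bounded.
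\end{proof}

\subsection{Codes with large blocks}
Ridout's theorem gives nothing when $q$ varies. For large $q$ we use Lemma~\ref{l:lloyd} instead.

\begin{theorem}\label{thm:large}
For every $e\geq2$ there is $n_0(e)$ such that no perfect $e$-code has blocks of size $n\times m$ with $m\geq n\geq n_0(e)$, for any $q$ and any number of blocks.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:finite}, we may discard finitely many values of $q$. So suppose that a perfect $e$-code exists, with $q$ and $n$ both sufficiently large in terms of $e$. In this proof, the implied constants and the positive integers $c_1,c_2,c_3$ depend only on $e$.

By Lemma~\ref{l:arith}, $V_e=q^r$ with $r\geq nm/(e^2+1)$. By Eq.~\eqref{eq:vol} and $v<q^{2m}$, we have $(t+e)v\geq v^{n/(2e(e^2+1))}$. Since $n$ is large, it follows that
\begin{equation}\label{eq:tbig}
q^{2m}\mid V_e,\qquad t\geq v^{2e+8},\qquad B:=q^{m+2}\leq v.
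\end{equation}
Let $\nu$ be as in Lemma~\ref{l:lloyd}, and let $\mathcal S$ be the set of nonzero $Y$ with $\nu(Y)>0$. Thus $L$ vanishes on $\mathcal S$.

We will show that on $\mathcal S$ the function $x$ takes values in a sparse arithmetic progression, and that it concentrates near $e$ points. These two facts force $eT$ to have a small residue modulo $q^n$, which turns out to be incompatible with $q^n\mid V_e$.

\medskip
\noindent\emph{Step 1: two congruences.}
Define polynomials $E_i\in\mathbb Q[X]$ by
\[
\sum_{i\geq0}E_i(X)z^i=\exp\Big(\sum_{j\geq1}\Big(1+\frac X{[j]_q}\Big)\frac{z^j}{j}\Big).
\]
Then $E_i$ has degree $i$ and leading coefficient $1/i!$. As $q\to\infty$ it tends to $\epsilon_i(X)=\sum_{j\leq i}X^j/j!$.

The polynomials $\epsilon_e$ and $\epsilon_{e-1}$ are coprime, since they differ by $X^e/e!$. Also, $\epsilon_e$ has no rational root. Indeed, $e!\,\epsilon_e$ is monic with integer coefficients and is congruent to $X^e$ modulo any prime $p'$ dividing $e$. A rational root would thus be an integer multiple of $p'$, and then every term of $\epsilon_e$ except the constant term would have positive $p'$-adic valuation. Since $q$ is large, we conclude that
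\begin{equation}\label{eq:E}
E_e\text{ and }E_{e-1}\text{ are coprime, and }E_e\text{ has no root in }\tfrac1e\Z.
\end{equation}

Put $D=e!\prod_{j\leq e}[j]_q^e$ and $F_i=DE_i$ for $i\leq e$. The coefficients of $F_i$ are integer polynomials in $q$ that depend only on $e$ and $i$. Hence the resultant of $F_e$ and $F_{e-1}$ is a nonzero integer of absolute value at most $q^{c_1}$. We claim that, with $\Delta=q^{2m-c_1}$,
\begin{equation}\label{eq:cong}
F_e(T)\equiv0\pmod{q^n},\qquad x(Y)\equiv T\pmod\Delta\quad\text{for all }Y\in\mathcal S.
\end{equation}

By Eq.~\eqref{eq:gen}, $G_j(z)\equiv(z;q)_n+q^m[n-j]_q\,z\,(z;q)_{n-1}$ modulo $q^{2m}$. Multiplying over the blocks gives
\begin{gather}
V_e\equiv[z^e]\,\frac{(z;q)_n^t}{1-z}\pmod{q^m},\label{eq:Vmod}\\
L(Y)-V_e\equiv(x(Y)-T)\,\omega\pmod{q^{2m}},\label{eq:Lmod}
\end{gather}
where $\omega=[z^{e-1}]\,(z;q)_{n-1}(z;q)_n^{t-1}/(1-z)$.

Over the $p$-adic integers the product $(z;q)_\infty$ converges, and it is congruent to $(z;q)_j$ modulo $q^j$. Taking logarithms shows that
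\[
\frac{(z;q)_\infty^t}{1-z}=\sum_{i\geq0}E_i(\tau)z^i,\qquad\text{where }\tau=\frac t{q-1}\equiv T\pmod{q^n}.
\]
So Eq.~\eqref{eq:Vmod} gives $F_e(T)\equiv DV_e\equiv0$ modulo $q^n$, and similarly $F_{e-1}(T)\equiv D\omega$ modulo $q^{n-1}$. Therefore $\gcd(\omega,q^{n-1})$ divides both $F_e(T)$ and $F_{e-1}(T)$, and hence their resultant. As $n-1>c_1$, the largest power of $p$ dividing $\omega$ is at most $q^{c_1}$. For $Y\in\mathcal S$ the left-hand side of Eq.~\eqref{eq:Lmod} is divisible by $q^{2m}$, and Eq.~\eqref{eq:cong} follows.

\medskip
\noindent\emph{Step 2: comparison with a Hermite polynomial.}
Let $H_i$ be the monic Hermite polynomials, orthogonal for the standard normal distribution, and put $h_i(X)=T^{i/2}H_i(X/\sqrt T)$. Thus $\sum_ih_i(X)z^i/i!=\exp(Xz-Tz^2/2)$. We claim that
\begin{equation}\label{eq:cluster}
\sum_{Y\in\mathcal S}\nu(Y)\,h_e(x(Y))^2=O(B^2T^{e-1}).
\end{equation}

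Let $Y$ be uniformly distributed on $\Omega$, and write $\sum_i\log G_{\rk Y_i}(z)=\sum_{j\geq1}y_jz^j$, so that $y_1=x$. Each $y_j$ is a sum of $t$ independent copies of a random variable that is $O(v^j)$ for $j\leq e$. With $\pi_i=P_i(\rk Y_1)$, these variables for $j=1,2,3$ are
\[
\pi_1,\qquad\pi_2-\tfrac12\pi_1^2,\qquad\pi_3-\pi_1\pi_2+\tfrac13\pi_1^3.
\]
The $\pi_i$ with $i\geq1$ have mean zero and variance $v_i$, and are pairwise orthogonal. By Eq.~\eqref{eq:square}, the three variables have means $0$, $-v/2$ and $av/3$. The second has variance at most $a^2v+q^4v_2=O(B^2v)$.

By Bernstein's inequality, a sum of $t$ independent centered variables of variance $\sigma^2$, bounded by $M$, has $L^s$-norm $O_s(\sigma\sqrt t+M)$. Using Eq.~\eqref{eq:tbig}, and the trivial bound $y_j=O(tv^j)$ for $j\geq4$, we obtain for each fixed $s$
\[
\|x\|_s=O(\sqrt T),\quad\|y_2+T/2\|_s=O(B\sqrt T),\quad\|y_j\|_s=O(BT^{(j-1)/2})\quad(3\leq j\leq e).
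\]
Consequently
\[
L=[z^e]\,\exp(xz-Tz^2/2)\exp\Big(\sum_{j=1}^e\eta_jz^j\Big),
\]
where $\eta_1=1$, $\eta_2=y_2+(T+1)/2$ and $\eta_j=y_j+1/j$ for $j\geq3$ all satisfy $\|\eta_j\|_s=O(BT^{(j-1)/2})$. Expand the second exponential and apply H\"older's inequality. Since $B\leq\sqrt T$, this gives
\[
\E\,(e!\,L-h_e(x))^2=O(B^2T^{e-1}).
\]
The function being averaged is nonnegative, has degree at most $2e$, and equals $h_e(x)^2$ on $\mathcal S$. So Lemma~\ref{l:lloyd}(i) gives Eq.~\eqref{eq:cluster}.

\medskip
\noindent\emph{Step 3: rounding the zeros.}
Let $\lambda_1,\dots,\lambda_e$ be the zeros of $h_e$. They are real, of size $O(\sqrt T)$, and have sum zero. Let $x_i$ be an element of $T+\Delta\Z$ nearest to $\lambda_i$, and put
\[
\Pi(X)=\prod_{i=1}^e(X-x_i),\qquad \theta=x_1+\dots+x_e.
\]
For $X\in T+\Delta\Z$ we have $|X-x_i|\leq2|X-\lambda_i|$, and $|X-x_i|$ is either zero or at least $\Delta$. For such $X$ it follows that
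\[
|\Pi(X)\Pi'(X)|\leq\frac e\Delta\,\Pi(X)^2\leq\frac{4^ee}\Delta\,h_e(X)^2.
\]
Apply Lemma~\ref{l:lloyd}(i) to $\Pi(x)\Pi'(x)$, which has degree less than $2e$. By Eqs.~\eqref{eq:cong} and~\eqref{eq:cluster}, the set $\mathcal S$ contributes $O(B^2T^{e-1}/\Delta)$. By Eq.~\eqref{eq:vol}, the point $Y=0$ contributes $\Pi(T)\Pi'(T)/V_e=O(T^{e-1})$. Hence
\begin{equation}\label{eq:upper}
\E\,\Pi(x)\Pi'(x)=O(q^{c_1+4}\,T^{e-1}).
\end{equation}

We now compute this average directly. The first three cumulants of $x/\sqrt T$ are $0$, $1$ and $a/\sqrt T$, and the $j$-th is $O(v^{j/2}t^{1-j/2})$ for $3\leq j\leq2e$. Let $Z$ be a standard normal variable. Expressing moments in terms of cumulants, we get
\begin{equation}\label{eq:edge}
\E\,f(x/\sqrt T)=\E\,f(Z)+\frac a{6\sqrt T}\,\E\,f'''(Z)+O(v^e/t)
\end{equation}
for every polynomial $f$ of degree at most $2e$ with coefficients $O(1)$.

Put $\delta=\Delta/\sqrt T$. Since $\Delta\leq v^2$, Eq.~\eqref{eq:tbig} gives $\delta\leq1$. As $|x_i-\lambda_i|\leq\Delta$, we can write
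\[
T^{-e/2}\,\Pi(\sqrt TX)=H_e(X)+U(X),
\]
where $U$ has degree less than $e$ and coefficients $O(\delta)$, and its coefficient of $X^{e-1}$ is $-\theta/\sqrt T$. Take $f=(H_e+U)(H_e+U)'$, so that $\Pi(x)\Pi'(x)=T^{e-1/2}f(x/\sqrt T)$. The relations $H_i'=iH_{i-1}$ and $\E\,H_i(Z)^2=i!$, together with orthogonality, give
\begin{align*}
\E\,f(Z)&=-e!\,\theta/\sqrt T+O(\delta^2),\\
\E\,f'''(Z)&=3\,\E\,H_e''(Z)^2+O(\delta)=6\,e!\tbinom e2+O(\delta).
\end{align*}
By Eq.~\eqref{eq:tbig}, each of $\delta^2$, $a\delta/\sqrt T$ and $v^e/t$ is $O(1/\sqrt T)$. So Eq.~\eqref{eq:edge} yields
\[
\E\,\Pi(x)\Pi'(x)=e!\,T^{e-1}\left(\tbinom e2a-\theta+O(1)\right).
\]
Comparing with Eq.~\eqref{eq:upper}, we obtain $\theta-\binom e2a=O(q^{c_1+4})$.

\medskip
\noindent\emph{Step 4: the contradiction.}
Recall that $a=q^m+q^n-q-2$. By Step~3, the integer
\[
N=\theta-\tbinom e2(q^m+q^n)
\]
satisfies $|N|\leq q^{c_2}$. Each $x_i$ is congruent to $T$ modulo $\Delta$, and $q^n$ divides $\Delta$ because $n\geq c_1$. Hence $N\equiv eT\pmod{q^n}$.

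The polynomial $e^eF_e(X/e)$ has integer coefficients, so by Eq.~\eqref{eq:cong} its value at $N$ is divisible by $q^n$. That value is at most $q^{c_3}$ in absolute value. Since $n>c_3$, it is zero. Thus $E_e(N/e)=0$, contrary to Eq.~\eqref{eq:E}.
\end{proof}

\section{Bounds performance}\label{sec:perf}

For the codes of Theorem~\ref{thm:exist}, the LP bound of~\cite{AGKP} is attained with equality. We now show that at distance three it is asymptotically exact for any large number of blocks, which need not have the same size. The proof is the usual concatenation of perfect codes, as used in~\cite{KP}.

\begin{theorem}\label{thm:asym}
Fix $q$ and $m_0$. As $t\to\infty$, uniformly over all $\bfn,\bfm$ with $n_i\leq m_i\leq m_0$,
\[
A_q(\bfn,\bfm,3)=(1-o(1))\,\frac{|\Omega|}{V_1}.
\]
In particular, the ratio of the LP bound to $A_q(\bfn,\bfm,3)$ tends to one.
\end{theorem}

\begin{proof}
By the proof of Theorem~\ref{thm:exist}, there is an $r$ such that $\F_q^r\setminus\{0\}$ is tileable for every block size $n\times m$ with $n\leq m\leq m_0$. Put $Q=q^r$. For each size, split the blocks of that size into groups of $(Q-1)/v$ blocks, leaving at most one incomplete group. The total number $N$ of groups satisfies $N(Q-1)=V_1+O(1)$.

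Apply the map~\eqref{eq:syn} to each group, filling incomplete groups with zero blocks. This gives a linear map $\Phi\colon\Omega\to(\F_q^r)^N$. Within a group, no word of weight $1$ or $2$ is mapped to zero. So $\Phi$ sends every word of weight $1$ or $2$ to a word of Hamming weight $1$ or $2$ over the alphabet $\F_q^r$.

Let $\mathcal D\subseteq(\F_q^r)^N$ be a code as in Theorem~\ref{thm:KP}. The preimage under $\Phi$ of any translate of $\mathcal D$ has minimum distance at least $3$. On average over all translates, this preimage has size $|\Omega||\mathcal D|/Q^N=(1-o(1))|\Omega|/V_1$. The Sphere-Packing bound gives the matching upper bound, and the LP bound lies between the two.
\end{proof}

\begin{remark}
If all groups are complete and $\mathcal D$ is a Hamming code over $\F_Q$, then $\Phi^{-1}(\mathcal D)$ is perfect. Hence every finite nonempty set of block sizes is the set of block sizes of some linear perfect $1$-code.
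\end{remark}

\section{Concluding remarks}\label{sec:final}

We have shown that the sum-rank metric, unlike the rank metric, has an analogue of the Hamming codes for every block size, and that for large blocks nothing similar exists at any fixed radius $e\geq2$. Two gaps remain before a full classification of the parameters for equal blocks.

For $e=1$ and $1<\gcd(n,m)<n$, Theorem~\ref{thm:exist} leaves finitely many values of $t$ undecided for each $q$, $n$ and $m$. The smallest instance is $q=2$, $n=4$, $m=6$, $k=3$.

For $e\geq2$, Theorem~\ref{thm:finite} relies on Ridout's theorem and is ineffective. The constant $n_0(e)$ inherits this through the small values of $q$. Our arguments are also not uniform in $e$.

\begin{problem}
Is there any nontrivial perfect $e$-code with $e\geq2$ and blocks of equal size $n\times m$, where $m\geq n\geq2$?
\end{problem}

\begin{thebibliography}{99}

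\bibitem{AGKP} A.~Abiad, A.~L.~Gavrilyuk, A.~P.~Khramova, and I.~Ponomarenko. A linear programming bound for sum-rank metric codes. \emph{IEEE Trans. Inform. Theory}, 71, 2025.

\bibitem{AKPZ} A.~Abiad, A.~P.~Khramova, S.~C.~Polak, and F.~Zullo. Semidefinite and linear programming bounds for sum-rank-metric codes and non-existence results. arXiv:2604.27909, 2026.

\bibitem{AKR} A.~Abiad, A.~P.~Khramova, and A.~Ravagnani. Eigenvalue bounds for sum-rank-metric codes. \emph{IEEE Trans. Inform. Theory}, 70, 2024.

\bibitem{Ban} E.~Bannai. On perfect codes in the Hamming schemes $H(n,q)$ with $q$ arbitrary. \emph{J. Combin. Theory Ser. A}, 23, 1977.

\bibitem{BCN} A.~E.~Brouwer, A.~M.~Cohen, and A.~Neumaier. \emph{Distance-Regular Graphs}. Springer, 1989.

\bibitem{BGR} E.~Byrne, H.~Gluesing-Luerssen, and A.~Ravagnani. Fundamental properties of sum-rank-metric codes. \emph{IEEE Trans. Inform. Theory}, 67, 2021.

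\bibitem{PRZ} G.~Del Prete, A.~Roccolano, and F.~Zullo. On the non-existence of perfect codes in the sum-rank metric. arXiv:2508.20940, 2025.

\bibitem{Del73} P.~Delsarte. An algebraic approach to the association schemes of coding theory. \emph{Philips Res. Rep. Suppl.}, 10, 1973.

\bibitem{Del78} P.~Delsarte. Bilinear forms over a finite field, with applications to coding theory. \emph{J. Combin. Theory Ser. A}, 25, 1978.

\bibitem{KP} G.~A.~Kabatyanskii and V.~I.~Panchenko. Unit sphere packings and coverings of the Hamming space. \emph{Problems Inform. Transmission}, 24, 1988.

\bibitem{LC} C.~Liu, H.~Chen, Q.~Ji, Z.~Xie, D.~Zheng, and Y.~Xia. Strong Singleton-like bounds, quasi-perfect codes and distance-optimal codes in the sum-rank metric. arXiv:2601.05581, 2026.

\bibitem{Loi} P.~Loidreau. Properties of codes in rank metric. Preprint, 2006.

\bibitem{MP18} U.~Mart\'inez-Pe\~nas. Skew and linearized Reed--Solomon codes and maximum sum rank distance codes over any division ring. \emph{J. Algebra}, 504, 2018.

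\bibitem{MP20} U.~Mart\'inez-Pe\~nas. Hamming and simplex codes for the sum-rank metric. \emph{Des. Codes Cryptogr.}, 88, 2020.

\bibitem{MP23} U.~Mart\'inez-Pe\~nas. Doubly and triply extended MSRD codes. \emph{Finite Fields Appl.}, 91:102272, 2023.

\bibitem{NSZ} A.~Neri, P.~Santonastaso, and F.~Zullo. The geometry of one-weight codes in the sum-rank metric. \emph{J. Combin. Theory Ser. A}, 194, 2023.

\bibitem{Rid} D.~Ridout. Rational approximations to algebraic numbers. \emph{Mathematika}, 4, 1957.

\bibitem{SS} H.~S.~Shapiro and D.~L.~Slotnick. On the mathematical theory of error-correcting codes. \emph{IBM J. Res. Develop.}, 3, 1959.

\bibitem{Tie} A.~Tiet\"av\"ainen. On the nonexistence of perfect codes over finite fields. \emph{SIAM J. Appl. Math.}, 24, 1973.

\bibitem{ZL} V.~A.~Zinoviev and V.~K.~Leontiev. The nonexistence of perfect codes over Galois fields. \emph{Problems Control Inform. Theory}, 2, 1973.

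\end{thebibliography}

\section*{Appendix}

\begin{table}[!htbp]
\centering
\[
\begin{array}{|cc|cc|cc|}
\hline
q & n\times m & v & V_1 & t & \dim_{\F_q}\mC\\ \hline
2 & 2\times2 & 9 & 2^{6} & 7 & 22\\
2 & 2\times3 & 21 & 2^{6} & 3 & 12\\
2 & 2\times4 & 45 & 2^{12} & 91 & 716\\
2 & 3\times3 & 49 & 2^{21} & 42799 & 385170\\
3 & 2\times2 & 32 & 3^{8} & 205 & 812\\
3 & 2\times3 & 104 & 3^{6} & 7 & 36\\
4 & 2\times2 & 75 & 4^{10} & 13981 & 55914\\ \hline
\end{array}
\]
\caption{Parameters of the shortest perfect $1$-codes for some small fields and block sizes, as given by Theorem~\ref{thm:exist}.}
\label{tab:small}
\end{table}

\end{document}
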